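\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Rigidity of carpet Julia sets]{A short proof of quasisymmetric rigidity
for Sierpi\'nski carpet Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\hC{\widehat{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\Hp{{\mathbb H}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Ju{\mathcal J}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cQ{\mathcal Q}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\eps{\epsilon}
\newcommand\sub{\subseteq}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Bonk, Lyubich, and Merenkov showed that only M\"obius transformations induce
quasisymmetric homeomorphisms between Sierpi\'nski carpet Julia sets of
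postcritically-finite rational maps. We give a short proof of this theorem that
needs neither uniformization by round carpets nor the theory of Schottky maps.
It treats one peripheral circle at a time, and rests on a length--area
inequality and the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
By Whyburn's theorem \cite{Wh}, a compact set $S$ in the Riemann sphere $\hC$ is
a \emph{Sierpi\'nski carpet} exactly when it is nowhere dense and its
complementary components form a sequence of Jordan regions with disjoint
closures and diameters tending to $0$. The boundaries of these regions are the
\emph{peripheral circles} of $S$. Any two carpets are homeomorphic, in many
ways. For carpets that come from rational maps, almost none of these
homeomorphisms is quasisymmetric.

\subsection{Statement of the main result}
A rational map of degree at least $2$ is \emph{postcritically-finite} if the
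forward orbits of its critical points are finite. We write $\Ju(f)$ for the
Julia set of $f$, and we allow M\"obius transformations to reverse orientation.
Our purpose is to give a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.4]{BLM}}]\label{thm:main}
Let $f$ and $g$ be postcritically-finite rational maps such that $\Ju(f)$ and
$\Ju(g)$ are Sierpi\'nski carpets. Then every quasisymmetric homeomorphism
$\xi\colon\Ju(f)\to\Ju(g)$ extends to a M\"obius transformation of $\hC$.
\end{theorem}

No relation between $\xi$ and the dynamics is assumed. From the case $f=g$ it is
deduced in \cite{BLM} that $\Ju(f)$ has only finitely many quasisymmetries.

\subsection{Previous work}
The proof in \cite{BLM} adapts a method of Levin \cite{Le}. One magnifies $\xi$
by the dynamics, extracts a convergent sequence of magnifications, and shows
that this sequence is eventually constant. The outcome is an identity
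$g^{m'}\circ\xi=g^m\circ\xi\circ f^n$ on $\Ju(f)$.

The difficulty is to show that the sequence is eventually constant and that the
resulting local identity propagates. For this, \cite{BLM} maps the Julia set to
a carpet with round peripheral circles by Bonk's uniformization theorem
\cite{Bo}. It then invokes Merenkov's theorem that local quasisymmetries of such
a carpet are continuously differentiable \cite{Me1}, and his uniqueness theorems
for these \emph{Schottky maps} \cite{Me2}. The latter depend in turn on the
rigidity of Schottky sets \cite{BKM}.

Theorem~\ref{thm:main} has been extended to some postcritically infinite maps
\cite{QYZ}, to quasiregular $\xi$ \cite{MS}, and to other Julia sets of McMullen
maps \cite{GYZ}. As far as we know, all existing proofs of it use the machinery
just described.

\subsection{Main techniques and an outline of the proof}
We keep the idea of magnifying $\xi$, but use none of the results just quoted.
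Our only inputs are the classical facts listed at the start of
Sections~\ref{s:qc} and~\ref{s:fatou}, Koebe's distortion theorem, and the
straightening theorem for polynomial-like maps.

Fix a peripheral circle. In a suitable logarithmic coordinate it becomes the
real line, and the nearby part of the Julia set becomes a set $X$ in the upper
half-plane that is invariant under $z\mapsto z+1$ and $z\mapsto z/d$. In such
coordinates $\xi$ is magnified by affine maps. So we have to show that a
quasiconformal symmetry $h$ of $X$ that is close to the identity is equal to the
identity \emph{on the real line}.

The main tool is Lemma~\ref{lem:LA}. It says that if $h$ maps each of a family
of concentric semicircles to a curve of definite size, then it maps some large
hole of $X$ to a large hole. The constants do not depend on the dilatation of
$h$, so the lemma applies equally well to all iterates of $h$. We use it twice.
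Since there are few large holes, one of them is periodic under $h$. A periodic
hole then prevents $h$ from having a wandering interval of definite length. It
follows that closeness to the identity passes from one scale to the next, and
from one interval to its neighbors. This gives stabilization and propagation at
once.

As a result, $\xi$ is a rotation on every peripheral circle in the natural
coordinates, and so it extends conformally to every Fatou component. Periodic
and non-periodic components are handled by the same argument. A gluing lemma
finishes the proof.

Several ideas are borrowed. Measuring a curve by the holes that it crosses goes
back to Schramm's transboundary extremal length \cite{Sch} and to the carpet
modulus of Bonk and Merenkov \cite{BM}. In \cite{BM} extremal weights are used
to find peripheral circles with finite orbits, and our first application of
Lemma~\ref{lem:LA} is a local substitute for this. Theorem~\ref{thm:local} is
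modeled on \cite[Theorem~5.2]{Me2}. Lemmas~\ref{lem:glue}, \ref{lem:post},
and~\ref{lem:unif} are essentially known; we prove them and indicate the sources.

\section{Quasiconformal maps and a gluing lemma}\label{s:qc}

\noindent
We denote by $\D$ the unit disk, by $\Hp$ the upper half-plane, and by $B(x,r)$
the open Euclidean disk with center $x$ and radius $r$. Metric notions are
Euclidean unless we say otherwise. An embedding $\xi$ is
\emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if
\[
|x-y|\le t|x-z|\quad\text{implies}\quad
|\xi(x)-\xi(y)|\le\eta(t)|\xi(x)-\xi(z)|.
\]
In Theorem~\ref{thm:main} the spherical metric is meant. For maps between
compact subsets of $\C$ this makes no difference.

Quasiconformal maps are orientation-preserving homeomorphisms. We use the
following facts; see \cite{Ah,AIM,LV}.

\begin{enumerate}
\item[(Q1)] An orientation-preserving homeomorphism $h$ between plane regions is
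$K$-quasiconformal if and only if it is absolutely continuous on almost all
horizontal and vertical segments and $\|Dh\|^2\le K\det Dh$ almost everywhere.
Such a map preserves sets of zero area, and is absolutely continuous on almost
every circle with a given center. It is conformal if $K=1$.

\item[(Q2)] A $K$-quasiconformal homeomorphism of $\C$ is $\eta$-quasisymmetric
with $\eta$ depending only on $K$. Suppose that, for a family of such maps, the
images of two given points stay bounded and a definite distance apart. Then the
maps and their inverses are locally uniformly bounded and equicontinuous, and
all limits are quasiconformal homeomorphisms of $\C$. A quasiconformal
homeomorphism of $\hC$ is quasisymmetric in the spherical metric.

\item[(Q3)] A Jordan curve in $\C$ is a \emph{$K$-quasicircle} if it is the
image of $\partial\D$ under a $K$-quasiconformal homeomorphism of $\C$. This is
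quantitatively equivalent to Ahlfors's condition that any two points $x,y$ of
the curve bound a subarc of diameter at most a constant times $|x-y|$.

\item[(Q4)] An orientation-preserving $\eta$-quasisymmetric homeomorphism of
$\partial\D$ extends to a $K(\eta)$-quasiconformal homeomorphism of $\D$
(Beurling--Ahlfors). A quasiconformal map defined near $\overline\D$ agrees near
$\overline\D$ with a quasiconformal homeomorphism of $\hC$.
\end{enumerate}

The next lemma will be used twice. It replaces \cite[Proposition~5.1]{Bo} and
\cite[Lemma~2.1]{BLM}, and its proof follows the classical way of verifying
absolute continuity on lines.

\begin{lemma}[Gluing]\label{lem:glue}
Let $S\sub\C$ be a compact set of zero area, and let $\Xi$ be an
orientation-preserving homeomorphism of $\hC$ with $\Xi(S)\sub\C$. If $\Xi$ is
quasisymmetric on $S$ and $K$-quasiconformal off $S$, then $\Xi$ is
$K$-quasiconformal.
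\end{lemma}

\begin{proof}
For $\eps>0$ let $x_1,\dots,x_n$ be a maximal $\eps$-separated subset of $S$,
and put
\[
s_i=\sup\{|\Xi(z)-\Xi(x_i)|: z\in S\cap B(x_i,\eps)\}.
\]
Quasisymmetry gives $s_i\le\eta(1)|\Xi(x_i)-\Xi(x_j)|$ for $j\ne i$. So the disks
$B(\Xi(x_i),s_i/(2\eta(1)))$ are disjoint, and $\sum s_i^2\le C$ with $C$
independent of $\eps$. The disks $B(x_i,\eps/2)$ are disjoint too, and $S$ has
zero area, so $n\eps^2\to0$ as $\eps\to0$. If $\ell_y$ is the horizontal line at
height $y$, then
\[
\int_\R\ \sum_{i\,:\,B(x_i,\eps)\cap\ell_y\ne\emptyset}s_i\ dy
=2\eps\sum_i s_i\le2(Cn\eps^2)^{1/2}\to0.
\]
The disks $B(x_i,\eps)$ cover $S$. Hence, by Fatou's lemma, $\Xi(S\cap\ell_y)$
has zero length for almost every $y$.

Let $R$ be a rectangle, with sides parallel to the axes, on which $\Xi$ is
bounded. Then $\|D\Xi\|^2$ is integrable on $R\setminus S$, because it is at
most $K$ times the Jacobian. So for almost every $y$, the map $\Xi$ is locally
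absolutely continuous on $(R\cap\ell_y)\setminus S$ with integrable derivative.
For each segment $[a,b]\sub R\cap\ell_y$ we get
\[
|\Xi(b)-\Xi(a)|\le\int_{[a,b]\setminus S}|\partial_x\Xi|\,dx .
\]
Thus $\Xi$ is absolutely continuous on $R\cap\ell_y$. Vertical lines are treated
in the same way, and (Q1) applies.
\end{proof}

\section{Fatou components of postcritically-finite maps}\label{s:fatou}

\noindent
In this section $f$ is postcritically-finite and $J=\Ju(f)$ is a carpet. So the
Fatou components are Jordan regions with disjoint closures. Let $P$ be the
finite set of all images of critical points under the iterates $f^n$, $n\ge1$.
The following facts are standard; see \cite[\S\S9, 16, 19]{Mi} for the first two
and \cite[Theorem~3.9]{McM} for the third.

\begin{enumerate}
\item[(D1)] Every Fatou component is eventually periodic. On a fixed component
$U$, the map $f$ is conformally conjugate to $z\mapsto z^k$ on $\D$ for some
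$k\ge2$. In particular, $U\cap P$ consists of the superattracting fixed point.
\item[(D2)] On $J\setminus P$, the map $f$ uniformly expands a conformal metric
that is smooth and positive there. So if $C\sub J\setminus P$ is compact and
$f(C)\sub C$, then some iterate of $f$ has spherical derivative at least $3$ on
$C$.
\item[(D3)] $J$ has zero area.
\end{enumerate}

After passing to an iterate and conjugating, we may assume that all periodic
Fatou components are fixed and that $\infty$ is a superattracting fixed point.
Then $J\sub\C$ and $\infty\in P$.

\begin{lemma}[cf.\ {\cite[Lemma~5.1]{BLM}}]\label{lem:post}
No peripheral circle of $J$ meets $P$.
\end{lemma}

\begin{proof}
If $U$ is a Fatou component, then $f^{-n}(\partial U)$ is the union of the
boundaries of the components of $f^{-n}(U)$. It is therefore a finite union of
disjoint Jordan curves. If it contained a critical point of $f^n$, at least four
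of its arcs would meet at this point.
\end{proof}

The next lemma provides the coordinates in which we will work.

\begin{lemma}[Collar coordinates]\label{lem:collar}
For each Fatou component $U$ there are an integer $d\ge2$ and a quasiconformal
homeomorphism $\Phi_U$ of $\hC$ that maps $\D$ conformally onto $U$, such that
\begin{equation}\label{eq:collar}
\Phi_U(z)\in J\iff\Phi_U(z^d)\in J\qquad\text{for all $z$ near $\partial\D$.}
\end{equation}
\end{lemma}

\begin{proof}
By (Q4) it is enough to define $\Phi_U$ near $\overline\D$. Recall that a
connected finite covering of a disk that is branched over at most one point is
equivalent to a power map.

Suppose first that $f(U)=U$, and let $p\in U$ be the fixed point. We use the
spherical metric, and write $N_\eps$ for the open $\eps$-neighborhood of
$\overline U$. By Lemma~\ref{lem:post} and (D2), we may pass to an iterate and
assume that the derivative of $f$ is at least $3$ on $\partial U$. The other
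components of $f^{-1}(\overline U)$ have positive distance from $\overline U$.
So, applying a local inverse of $f$ to a point of $\overline U$ nearest to
$f(z)$, we see that for small $\eps$
\[
\dist(f(z),\overline U)\ge2\dist(z,\overline U),\qquad z\in N_\eps.
\]
We may also assume that $N_\eps\cap P=\{p\}$. Choose a Jordan region $W$ with
$\overline U\sub W\sub N_\eps$, and let $W_n$ be the component of $f^{-n}(W)$
that contains $\overline U$. If $W_n\sub N_{\eps/2^n}$, then the connected set
$W_{n+1}$ has no point at distance exactly $\eps/2^{n+1}$ from $\overline U$.
Hence $W_n\sub N_{\eps/2^n}$ for all $n$.

Fix $n$ with $\overline W_n\sub W$. The map $f^n\colon W_n\to W$ is branched only
over $p$. So it is polynomial-like of some degree $d\ge2$, and its only critical
point is the fixed point $p$. Its filled Julia set is
$\bigcap_kW_{kn}=\overline U$. By the straightening theorem
\cite[Theorem~1]{DH}, a polynomial-like map is conjugate near its filled Julia
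set to a polynomial of the same degree, by a quasiconformal map that is
conformal in the interior of this set. In our case the polynomial has a finite
fixed point of local degree $d$, so we can take it to be $z^d$. We obtain
$\Phi_U$ with $f^n(\Phi_U(z))=\Phi_U(z^d)$ near $\overline\D$, and
\eqref{eq:collar} follows from the complete invariance of $J$.

In general, $U_0=f^k(U)$ is fixed for some $k$. Choose $s>1$ so that
$W=\Phi_{U_0}(B(0,s))$ meets $P$ only in $\Phi_{U_0}(0)$, and let $W'$ be the
component of $f^{-k}(W)$ that contains $U$. The covering
$\Phi_{U_0}^{-1}\circ f^k\colon W'\to B(0,s)$ is branched at most over $0$. So
there are $m\ge1$ and a homeomorphism $\Phi_U\colon B(0,s^{1/m})\to W'$ with
\[
f^k(\Phi_U(z))=\Phi_{U_0}(z^m).
\]
This map is quasiconformal, and it takes $\D$ conformally onto
$W'\cap f^{-k}(U_0)=U$. Since $(z^m)^d=(z^d)^m$, property \eqref{eq:collar}
passes from $U_0$ to $U$.
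\end{proof}

The first assertion of the following lemma is a part of
\cite[Theorem~1.10]{BLM}.

\begin{lemma}\label{lem:unif}
There is $K_0$ such that all peripheral circles of $J$ are $K_0$-quasicircles.
If $\Phi$ is a quasiconformal homeomorphism of $\hC$, then the spherical
diameters of the sets $\Phi^{-1}(U)$, where $U$ ranges over the Fatou
components, are square-summable.
\end{lemma}

\begin{proof}
Each peripheral circle is a quasicircle by Lemma~\ref{lem:collar}, so we may
ignore the finitely many components that meet $P$. For any other component $U$,
let $n\ge0$ be minimal such that $f^{n+1}(U)$ meets $P$. There are only finitely
many possibilities for $Q=f^n(U)$, and $\overline Q\cap P=\emptyset$ by
Lemma~\ref{lem:post}. For each such $Q$ fix a Jordan region
$W_Q\supseteq\overline Q$ disjoint from $P$. There is a univalent branch
$\psi\colon W_Q\to\C$ of $f^{-n}$ with $\psi(Q)=U$. By Koebe's distortion
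theorem, $\psi|_{\overline Q}$ is bi-Lipschitz up to scaling, with a constant
that depends only on $Q$ and $W_Q$. The first assertion now follows from (Q3).

By (Q2), each bounded $U$ contains a disk of diameter uniformly comparable to
its own, and the same is then true of $\Phi^{-1}(U)$ in the spherical metric.
These disks are disjoint and the sphere has finite area.
\end{proof}

\section{Local rigidity along the real line}\label{s:local}

\noindent
This section contains the main argument, and involves no rational maps.

Let $X$ be a closed set with $\R\sub X\sub\overline\Hp=\Hp\cup\R$. Its
\emph{holes} are the components of $\Hp\setminus X$. For $x\in\R$ and $r>0$, let
$\cD(x,r)$ be the family of holes that meet $B(x,2r)$. Let $\cD_\sigma(x,r)$
consist of those members of $\cD(x,r)$ whose diameter exceeds $\sigma r$.

We call $X$ \emph{regular} if it has zero area and there is a function
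$\omega\colon(0,\infty]\to[0,\infty)$, with $\omega(\sigma)\to0$ as
$\sigma\to0$, such that
\begin{equation}\label{eq:reg}
\sum_{D\in\cD(x,r),\ \diam D\le\sigma r}(\diam D)^2\le\omega(\sigma)r^2
\end{equation}
for all $x\in\R$, $r>0$, and $\sigma\in(0,\infty]$. This condition is invariant
under the maps $z\mapsto az+b$ with $a>0$ and $b\in\R$.

Fix a regular set $X$, and put $\Lambda=\max\{1,\omega(\infty)^{1/2}\}$ and
$\kappa=\Lambda+3$. Taking $\sigma=\infty$ in \eqref{eq:reg}, we find that
\begin{gather}
\diam D\le\Lambda r\ \text{ and }\ \overline D\sub B(x,\kappa r)
\quad\text{for }D\in\cD(x,r),\label{eq:size}\\
\#\cD_\sigma(x,r)\le(\Lambda/\sigma)^2.\label{eq:count}
\end{gather}

Let $\cQ_K$ be the set of $K$-quasiconformal homeomorphisms $h$ of $\C$ with
$h(\Hp)=\Hp$, and let $\cQ$ be the group $\bigcup_K\cQ_K$. Its elements are
increasing on $\R$. We say that $h$ \emph{carries $X$ to $Y$ on} a set $W$ if
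$W\cap h^{-1}(Y)=W\cap X$. If $Y=X$, we say that $h$ \emph{preserves $X$ on $W$}.
In this case $h$ maps each hole $D$ with $\overline D\sub W$ onto a hole.
Finally, $C(x,t)$ denotes the semicircle $\{z\in\overline\Hp:|z-x|=t\}$.

\begin{lemma}[Length--area]\label{lem:LA}
For each $c\in(0,1]$ there is $\sigma\in(0,1]$, depending only on $c$ and
$\omega$, with the following property. Let $x,y\in\R$ and $r,\rho>0$, and let
$h\in\cQ$ preserve $X$ on $B(x,\kappa r)$. Suppose that for all $t\in(r,2r)$ the
curve $h(C(x,t))$ meets $B(y,\rho)$ and has diameter at least $c\rho$. Then
there is a hole $D$ that meets one of these semicircles and satisfies
\[
D\in\cD_\sigma(x,r)\quad\text{and}\quad h(D)\in\cD_\sigma(y,\rho).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:size}, $h$ maps the members of $\cD(x,r)$ to distinct holes. Let
$\cE$ be the family of holes $D$ that meet some $C(x,t)$, $r<t<2r$, and satisfy
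$h(D)\in\cD(y,\rho)$.

For almost every $t\in(r,2r)$, the set $X\cap C(x,t)$ has zero length and $h$ is
absolutely continuous on $C(x,t)$. Then $h(X\cap C(x,t))$ has zero length as
well. The curve $h(C(x,t))$ has a subarc in $B(y,2\rho)$ of diameter at least
$c\rho/2$. Up to a set of zero length, this subarc is covered by the sets $h(D)$
with $D\in\cE$ and $D\cap C(x,t)\ne\emptyset$. Projecting to a suitable line, we
get
\[
\frac{c\rho}2\le\sum_{D\in\cE,\ D\cap C(x,t)\ne\emptyset}\diam h(D).
\]
A hole $D$ meets $C(x,t)$ only for $t$ in an interval of length at most
$\diam D$. So integration over $t$ gives
\[
\frac c2\,r\rho\le\sum_{D\in\cE}\diam D\cdot\diam h(D).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:reg}, the terms with
$\diam D\le\sigma r$ contribute at most $\Lambda\omega(\sigma)^{1/2}r\rho$ to
this sum. The same bound holds for the terms with $\diam h(D)\le\sigma\rho$. If
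$4\Lambda\omega(\sigma)^{1/2}<c$, some term is of neither kind.
\end{proof}

Given $\eps,L>0$, we call a pair $(x,r)$ \emph{good} for $h\in\cQ$ if $h$
preserves $X$ on $B(x,Lr)$ and
\[
|h(t)-t|\le\eps r\qquad\text{for all }t\in[x-3r,x+3r].
\]

\begin{lemma}[Passing to a smaller scale]\label{lem:good}
For each $K\ge1$ there are $\eps\in(0,1)$ and $L\ge6$ such that the following
holds for all $h\in\cQ_K$. If $(x,r)$ is good, then $(x',r/2)$ is good for every
$x'\in[x-3r,x+3r]$.
\end{lemma}

\begin{proof}
All constants will depend only on $\omega$ and $K$, so we may assume that $x=0$
and $r=1$. Since $L\ge6$, it is enough to prove that
\begin{equation}\label{eq:goal}
|h(t)-t|\le\eps/2\qquad\text{for all }t\in[-5,5].
\end{equation}

We first explain the choice of $L$. The argument below uses only the iterates
$h^j$ with $|j|\le n_0$, and only needs them to preserve $X$ on $B(0,R_0)$. Here
$n_0$ and $R_0$ depend on $\omega$ alone. Since $h$ moves the points $\pm3$ by at
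most $1$, (Q2) provides $L=L(K,n_0,R_0)\ge6$ such that
$h^j(B(0,R_0))\sub B(0,L)$ for $|j|\le n_0$. With this $L$, all these iterates
do preserve $X$ on $B(0,R_0)$.

\medskip
\emph{Step I: there is a large periodic hole.}
Let $\sigma_1$ be given by Lemma~\ref{lem:LA} for $c=1/3$. Fix an integer
$N>(\Lambda/\sigma_1)^4$, and put $\eps=1/(2N)$. For $1\le n\le N$, the map $h^n$
moves each point of $[-2,2]$ by at most $n\eps\le1/2$. So for $1<t<2$, the
endpoints of $h^n(C(0,t))$ lie in $B(0,3)$ and are more than $1$ apart.
Lemma~\ref{lem:LA} gives a hole $D_n$ with
\[
(D_n,h^n(D_n))\in\cD_{\sigma_1}(0,1)\times\cD_{\sigma_1}(0,3).
\]
By \eqref{eq:count}, two of these $N$ pairs coincide. Hence there are
$D\in\cD_{\sigma_1}(0,1)$ and $1\le q<N$ with $h^q(D)=D$. By \eqref{eq:size},
\begin{equation}\label{eq:D}
D\sub B(0,\kappa),\qquad\diam D>\sigma_1,\qquad
\dist(D,\R)\ge\tau:=\sigma_1/\Lambda.
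\end{equation}

\medskip
\emph{Step II: a wandering interval moves relatively far from $D$.}
Suppose that \eqref{eq:goal} fails at some $t$. Then between $t$ and $h(t)$
there is an open interval $I\sub(-6,6)$ of length $\eps/2$. Since $h$ is
increasing on $\R$, the intervals $I_n=h^{qn}(I)$, $n\ge0$, are disjoint.

Put $\rho=\kappa+6$, so that $I\cup D\sub B(0,\rho)$. Let $\sigma_2$ be given by
Lemma~\ref{lem:LA} for $c=\min\{\eps/2,\sigma_1\}/\rho$. Fix an integer
$M>(\Lambda/\sigma_2)^2$, put $R=\kappa^{M+1}$, and fix an integer
$N'>2R\kappa^M/\tau$. We claim that there are $n\le N'+1$, $a\in\R$, and $s>0$
such that
\begin{equation}\label{eq:sep}
\text{one of $I_n$, $D$ lies in $B(a,s)$, and the other misses $B(a,\kappa^Ms)$.}
\end{equation}
If one of the intervals $I_0,\dots,I_{N'+1}$ misses $(-R,R)$, we take this
interval, $a=0$, and $s=\kappa$. Otherwise at least $N'$ of them lie in
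$(-R,R)$, and one of these has length less than $s=\tau\kappa^{-M}$. We then take
$a$ in this interval. In both cases \eqref{eq:sep} follows from \eqref{eq:D},
and $B(a,\kappa^Ms)\sub B(0,R+1)$.

\medskip
\emph{Step III: too many large holes.}
The map $u=h^{-qn}$ takes $I_n$ to $I$ and $D$ to $D$. Let $s<t<\kappa^Ms$. By
\eqref{eq:sep}, the curve $\gamma=u(C(a,t))$ separates $I$ from $D$ in
$\overline\Hp$. In particular, it meets the connected set
$B(0,\rho)\cap\overline\Hp$. Moreover, one of $I$ and $D$ is enclosed by $\gamma$
and the real segment between its endpoints, and hence lies in the convex hull of
$\gamma$. So $\diam\gamma\ge c\rho$.

We can therefore apply Lemma~\ref{lem:LA} to $u$, with center $a$ and each of
the radii $r_j=\kappa^js$, $0\le j<M$. We obtain holes $D'_j\in\cD(a,r_j)$ such
that
\[
D'_j\not\sub B(a,r_j)\quad\text{and}\quad u(D'_j)\in\cD_{\sigma_2}(0,\rho).
\]
By \eqref{eq:size} we have $D'_j\sub B(a,r_{j+1})$, so these holes are distinct.
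Thus $\#\cD_{\sigma_2}(0,\rho)\ge M$, contrary to \eqref{eq:count}.

This proves \eqref{eq:goal}. The argument works with $n_0=N(N'+1)$ and
$R_0=R+1$, which depend only on $\omega$, as promised.
\end{proof}

\begin{theorem}\label{thm:local}
Let $X$ be regular, and let $h_n\in\cQ_K$ converge locally uniformly to the
identity. Suppose that each $h_n$ preserves $X$ on some neighborhood of $\R$,
and that these neighborhoods contain a common disk $B(0,\rho)$. Then $h_n$ is
the identity on $\R$ for all large $n$.
\end{theorem}

\begin{proof}
Take $\eps$ and $L$ from Lemma~\ref{lem:good}. For large $n$, the pair
$(0,\rho/L)$ is good for $h=h_n$.

If a pair $(x,r)$ is good and $|x'-x|\le3r$, then by induction $(x',2^{-k}r)$ is
good for all $k\ge1$, and so $h(x')=x'$. Thus $h$ is the identity on
$[x-3r,x+3r]$ for every good pair $(x,r)$.

Let $(a,b)$ be the largest open interval around $0$ on which $h$ is the
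identity. If $b<\infty$, then $(b-3r,r)$ is a good pair for small $r>0$. Hence
$(b,r/2)$ is good, and $h$ is the identity near $b$ in $\R$. This is a
contradiction. So $b=\infty$, and similarly $a=-\infty$.
\end{proof}

\section{A functional equation on the real line}\label{s:line}

\noindent
By a \emph{strip} we mean a set $\Sigma_\delta=\{z:|\operatorname{Im}z|<\delta\}$
with $\delta>0$. We call a regular set $X$ \emph{self-similar} if $dX=X$ for some
integer $d\ge2$, and $z\mapsto z+1$ preserves $X$ on some strip.

\begin{theorem}\label{thm:line}
Let $X$ and $Y$ be self-similar. Suppose that $\phi\in\cQ$ carries $X$ to $Y$ on
some strip and satisfies $\phi(z+1)=\phi(z)+1$. Then $\phi|_\R$ is a
translation.
\end{theorem}

\begin{proof}
Let $\phi\in\cQ_K$, $dX=X$, and $bY=Y$, where $b,d\ge2$. Choose a strip $\Sigma$
on which $\phi$ carries $X$ to $Y$ and $z\mapsto z+1$ preserves $Y$. For $k\ge0$
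define
\[
\phi_k(z)=b^{m_k}\phi(d^{-k}z)-j_k,
\]
where the integers $m_k$ and $j_k$ are chosen so that
$1\le\phi_k(1)-\phi_k(0)<b$ and $0\le\phi_k(0)<1$. Then $\phi_k\in\cQ_K$. If both
$z$ and $\phi_k(z)$ lie in $\Sigma$, then
\[
z\in X\iff d^{-k}z\in X\iff\phi(d^{-k}z)\in Y\iff\phi_k(z)\in Y.
\]

By (Q2), a subsequence $\phi_{k_n}$ converges locally uniformly to a
homeomorphism of $\C$. So the maps
$h_n=\phi_{k_{n+1}}^{-1}\circ\phi_{k_n}\in\cQ_{K^2}$ converge locally uniformly
to the identity. The map $h_n$ preserves $X$ on the set of points $z$ for which
$z$, $\phi_{k_n}(z)$, and $h_n(z)$ all lie in $\Sigma$. This set is a
neighborhood of $\R$, and by equicontinuity it contains a disk $B(0,\rho)$
independent of $n$. By Theorem~\ref{thm:local}, there are $k<l$ with
$\phi_k=\phi_l$ on $\R$. In other words,
\[
\phi(\lambda t)=\mu\phi(t)+c\qquad\text{for all }t\in\R,
\]
where $\lambda=d^{l-k}>1$ and $\mu,c\in\R$.

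The function $\alpha(t)=\phi(t)-t$ is periodic, and hence bounded. Letting
$t\to\infty$ we get $\mu=\lambda$, and so $\alpha(\lambda t)=\lambda\alpha(t)+c$.
Thus $\sup\alpha-\inf\alpha$ equals $\lambda$ times itself, and $\alpha$ is
constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\noindent
We normalize $f$ and $g$ as in Section~\ref{s:fatou}. This is harmless, because
M\"obius transformations are bi-Lipschitz in the spherical metric.

\medskip
\emph{Step I: a quasiconformal extension.}
Peripheral circles are exactly the Jordan curves that do not separate a carpet
\cite{Wh}, so $\xi$ preserves them. This gives a bijection $U\mapsto V$ from the
Fatou components of $f$ to those of $g$, with $\xi(\partial U)=\partial V$. The
diameters of the components tend to $0$. Hence any choice of homeomorphisms
$\overline U\to\overline V$ that extend the maps $\xi|_{\partial U}$ defines a
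homeomorphism of $\hC$. After conjugating $g$ by $z\mapsto\overline z$ and
replacing $\xi$ by $\overline\xi$ if necessary, we may assume that these
extensions preserve orientation.

Suppose that $U$ and $V$ are bounded. By Lemma~\ref{lem:unif}, $U=\alpha(\D)$ and
$V=\beta(\D)$ for uniformly quasiconformal homeomorphisms $\alpha$ and $\beta$ of
$\C$. By (Q2), the maps $\beta^{-1}\circ\xi\circ\alpha$ are uniformly
quasisymmetric on $\partial\D$. So by (Q4), $\xi|_{\partial U}$ has an extension
$U\to V$ that is quasiconformal with dilatation bounded independently of $U$.
The at most two remaining pairs $U,V$ are treated in the same way after M\"obius
changes of coordinates. By (D3) and Lemma~\ref{lem:glue}, these maps form a
quasiconformal homeomorphism $\Xi$ of $\hC$ that extends $\xi$.

\medskip
\emph{Step II: the self-similar set of a peripheral circle.}
Fix a Fatou component $U$ of $f$, and take $\Phi_U$ and $d$ from
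Lemma~\ref{lem:collar}. The map $E(z)=e^{-2\pi iz}$ takes $\Hp$ onto
$\C\setminus\overline\D$. The set $X_0=(\Phi_U\circ E)^{-1}(\Ju(f))$ is closed
and $1$-periodic, has zero area, and satisfies $\R\sub X_0\sub\overline\Hp$. By
\eqref{eq:collar}, there is a strip $\Sigma$ on which $z\mapsto z/d$ preserves
$X_0$. Define
\[
X=\{z\in\C: d^{-n}z\in X_0\text{ for all large }n\}.
\]
Then $X\cap\Sigma=X_0\cap\Sigma$ and $dX=X$. In particular, $X$ is closed, has
zero area, and satisfies $\R\sub X\sub\overline\Hp$. To see that it is
self-similar, it remains to verify \eqref{eq:reg}.

Consider the sets $\Phi_U^{-1}(U')$, where $U'\ne U$ is a Fatou component of $f$.
Their closures miss $\partial\D$, and their spherical diameters are
square-summable by Lemma~\ref{lem:unif}. So for small $\delta\in(0,1)$, those
that meet $E(\Sigma_\delta)$ have closures in $E(\Sigma)$, and are so small that
the branches of $E^{-1}$ are defined and uniformly Lipschitz on them. Their
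images under these branches are precisely the holes of $X$ that meet
$\Sigma_\delta$. Hence these holes are permuted by integer translations, and the
family $\cD_0$ of holes that meet the rectangle $(-1,2)\times(0,\delta)$ has
square-summable diameters.

Given $x\in\R$ and $r>0$, choose $n,j\in\Z$ with $\delta/d<2d^nr\le\delta$ and
$0\le d^nx-j<1$. The similarity $z\mapsto d^nz-j$ maps $\cD(x,r)$ injectively
into $\cD_0$. So \eqref{eq:reg} holds with
\[
\omega(\sigma)=(2d/\delta)^2\sum_{D\in\cD_0,\ \diam D\le\sigma}(\diam D)^2,
\]
and this function tends to $0$ as $\sigma\to0$.

In the same way, $g$ and the component $V$ bounded by $\xi(\partial U)$ give a
map $\Phi_V$ and a self-similar set $Y$.

\medskip
\emph{Step III: $\xi$ is a rotation on each peripheral circle.}
The quasiconformal map $\Psi=\Phi_V^{-1}\circ\Xi\circ\Phi_U$ preserves $\D$. We
postcompose it with a diffeomorphism of $\hC$ that is the identity near
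$\partial\D$, so that it fixes $0$ and $\infty$. Then $\Psi$ lifts to a map
$\phi\in\cQ$ with
\[
E\circ\phi=\Psi\circ E\quad\text{and}\quad\phi(z+1)=\phi(z)+1.
\]
Since $\Xi(\Ju(f))=\Ju(g)$, the map $\phi$ carries $X$ to $Y$ on a strip. By
Theorem~\ref{thm:line}, $\phi|_\R$ is a translation. So there is
$a\in\partial\D$ such that
\[
\xi(\Phi_U(w))=\Phi_V(aw)\qquad\text{for all }w\in\partial\D.
\]

\medskip
\emph{Step IV: conclusion.}
The map $z\mapsto\Phi_V(a\Phi_U^{-1}(z))$ is a homeomorphism
$\overline U\to\overline V$ that extends $\xi|_{\partial U}$ and is conformal in
$U$. Using these extensions for all $U$, we obtain an orientation-preserving
homeomorphism of $\hC$ that equals $\xi$ on $\Ju(f)$ and is conformal elsewhere.
By Lemma~\ref{lem:glue} it is $1$-quasiconformal, and hence a M\"obius
transformation. \qed

\end{document}
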